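\documentclass[11pt]{amsart}

\usepackage[mathcal]{eucal}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vh}{\mathbf h}
\newcommand{\vi}{\mathbf i}
\newcommand{\vp}{\mathbf p}

\title[Factorization via Normal Curves]
{Factorization in Quantum Teichm\"uller Theory via Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Roger proved that, when a multicurve $\gamma$ on a punctured surface $S$ is pinched, an irreducible representation of the quantum Teichm\"uller space of $S$ degenerates to a direct sum of irreducible representations of the quantum Teichm\"uller space of $S\smallsetminus\gamma$. We give a short proof of this theorem. It rests on the observation that the monomial map comparing the two surfaces is determined by its effect on closed curves.
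\end{abstract}

\maketitle

Consider a connected oriented surface $S$ of genus $g$, with $s\geq1$ punctures $v_1,\ldots,v_s$ and negative Euler characteristic. Its Teichm\"uller space $\T(S)$ of complete finite area hyperbolic metrics was quantized by L. Chekhov and V. V. Fock \cite{CF} and by R. Kashaev \cite{Ka}. In the algebraic version of X. Liu \cite{Liu}, each ideal triangulation $\la$ gives a \emph{Chekhov--Fock algebra} $\T^q_\la(S)$, with one invertible generator $X_i$ per edge. Coordinate changes $\Phi^q_{\la\la'}$ assemble these algebras into the \emph{quantum Teichm\"uller space} $\T^q(S)$. Unless stated otherwise, $N$ is odd and $q$ is a primitive $N$--th root of unity. F. Bonahon and Liu \cite{BL} showed that a metric $m\in\T(S)$ and puncture weights $\vp\in\{0,\ldots,N-1\}^s$ then classify an irreducible representation of $\T^q(S)$.

Motivated by the factorization rule of conformal field theory, J. Roger \cite{R1} determined how these representations degenerate. Let $\g=\g_1\cup\cdots\cup\g_k$ be a \emph{multicurve}: the $\g_l$ are disjoint, pairwise non-isotopic simple closed curves, none of them null-homotopic or peripheral. A triangulation $\la$ of $S$ induces a triangulation $\la_\g$ of the possibly disconnected surface $S_\g=S\smallsetminus\g$, whose edges are the isotopy classes of the segments of $\la\smallsetminus\g$. We reprove the following three results of \cite{R1}.

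\begin{prop}\label{theta}
For every $q\in\C^*$ there is an algebra homomorphism
\[\Theta^q_{\g,\la}\colon\T^q_{\la_\g}(S_\g)\longrightarrow\T^q_\la(S)\]
sending the generator of an edge $\mu$ of $\la_\g$ to the Weyl ordered monomial with one factor $X_j$ for each segment of the edge $\la_j$ in the class $\mu$.
\end{prop}

Throughout the paper, $m_t\in\T(S)$, $t\in(0,1]$, is a family of metrics that converges, as $t\to0$, to $m_\g\in\T(S_\g)$ in the augmented Teichm\"uller space. Let $x_i(t)$ be its shear parameters for $\la$. We call a family $\rho_{t,\la}$ of representations classified by $m_t$ and $\vp$ \emph{normalized} if each operator $x_i(t)^{-1/N}\rho_{t,\la}(X_i)$ has a limit as $t\to0$. The continuous families of \cite[\S4.2]{R1} are normalized, since these operators are constant for them. By the Bonahon--Liu classification, every family takes that form after a conjugation depending on $t$. Some normalization is necessary, because such a conjugation can also destroy a limit.

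For $\vi\in\{0,\ldots,N-1\}^k$, let $(\vp,\vi)$ denote the weights on $S_\g$ equal to $p_j$ at $v_j$ and to $i_l$ at both punctures created by $\g_l$.

\begin{thm}\label{limit}
Let $\rho_{t,\la}\colon\T^q_\la(S)\to\End(V)$ be a normalized family of irreducible representations classified by $m_t$ and $\vp$. There is a splitting $V=\bigoplus_{\vi}V_{\vi}$, over all $\vi\in\{0,\ldots,N-1\}^k$, such that
\[\lim_{t\to0}\rho_{t,\la}\circ\Theta^q_{\g,\la}=\bigoplus_{\vi}\rho^{\vi}_{\g,\la},\]
where $\rho^{\vi}_{\g,\la}\colon\T^q_{\la_\g}(S_\g)\to\End(V_{\vi})$ is irreducible and classified by $m_\g$ and $(\vp,\vi)$.
\end{thm}

The main theorem says that the triangulation plays no role.

\begin{thm}\label{main}
Let $\rho_t=\{\rho_{t,\la}\}_\la$ be irreducible representations of $\T^q(S)$ on $V$, classified by $m_t$ and $\vp$. If the family $\rho_{t,\la}$ is normalized for one triangulation $\la$, it is normalized for all of them. The splitting of Theorem~\ref{limit} is then independent of $\la$, and
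\[\rho^{\vi}_{\g,\la'}=\rho^{\vi}_{\g,\la}\circ\Phi^q_{\la_\g\la'_\g}\qquad\text{for all }\la,\ \la',\ \vi.\]
For each $\vi$, the family $\{\rho^{\vi}_{\g,\la}\}_\la$ extends to an irreducible representation of $\T^q(S_\g)$ classified by $m_\g$ and $(\vp,\vi)$.
\end{thm}

The proof in \cite{R1}, the only earlier one that we know, follows each generator through a diagonal exchange. This calls for auxiliary homomorphisms and for computations that depend on how the sides of the square are glued, both in $S$ and in $S_\g$. We follow closed curves instead. On exponents, $\Theta^q_{\g,\la}$ is the unique linear map that takes the normal coordinates of each curve in $S_\g$ to its normal coordinates in $S$ (Lemma~\ref{curves}). Its behavior under a diagonal exchange can therefore be read off from the tropical Ptolemy relation, whatever the gluings (Lemma~\ref{key}). The other steps become shorter too. Two cancellations replace the homology of a branched double cover, the estimate on shearing cocycles from \cite{Bo} and the length formula for $\g$. A character computation gives all the multiplicities at once, with no induction on $k$ and no distinction between separating and non-separating curves.

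No result of \cite{R1} or of its sequel \cite{R2} is used in the proofs, but several ideas are theirs: the construction of $\la_\g$ and $\Theta^q_{\g,\la}$, the statements of Propositions~\ref{form} and~\ref{shear}, the splitting into eigenspaces followed by a dimension count, and the two cases of Lemma~\ref{key}, in the first of which the coordinate change is asymptotically monomial. Separating a coordinate change into a monomial map and a function of one variable is an idea of Fock and A. B. Goncharov \cite{FG2}. Normal coordinates modulo $N$ and traces are used in a similar spirit for skein algebras by C. Frohman, J. Kania-Bartoszynska and T. L\^e \cite{FK,FKL}. G. Schrader and A. Shapiro \cite{SS} prove a different cutting theorem, for quantum universal Laurent rings, which we do not need.

\section{Geometric preliminaries}

This section collects classical facts. They apply to $S_\g$ one component at a time.

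\subsection{Ideal triangulations and normal curves}\label{normal}

Ideal triangulations may have self-folded triangles, and the \emph{sides} of a triangle or square are always considered before gluing. Any two ideal triangulations are connected by diagonal exchanges \cite{Pe}. We write $\Z^\la$ for the lattice with one basis vector $\ve_i$ for each edge $\la_i$, and we put $\vh=\sum_i\ve_i$.

A \emph{curve system} is a finite union of disjoint simple closed curves, none null-homotopic. Parallel and peripheral components are allowed. A curve system is \emph{normal} if it meets each triangle in arcs joining distinct sides. Every curve system $\alpha$ is isotopic to a normal one, whose numbers of intersections with the edges form a vector $[\alpha]_\la\in\Z^\la$. The map $\alpha\mapsto[\alpha]_\la$ is a bijection from isotopy classes of curve systems onto the \emph{admissible} vectors, those whose three coordinates around each triangle are non-negative, have even sum and satisfy the triangle inequalities (see for instance \cite{FG1}). The admissible vectors span $\Q^\la$, because they include $2\vh$ and every $2\vh+2\ve_i$.

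\subsection{The Weil--Petersson form}

For linear forms $\xi,\eta$, put $(\xi\wedge\eta)(\va,\vb)=\xi(\va)\eta(\vb)-\eta(\va)\xi(\vb)$. The \emph{Weil--Petersson form} on $\Z^\la$ is
\[\s=\sum_{\text{triangles}}(\xi_1\wedge\xi_2+\xi_2\wedge\xi_3+\xi_3\wedge\xi_1),\]
where $\xi_1,\xi_2,\xi_3$ are the coordinates of the sides of the triangle, in clockwise order.

\subsection{Shear parameters}

We use the disk model of the hyperbolic plane. For a geodesic $G$ going from $u$ to $w$ and a third point $z$ of the unit circle, put $\langle z,G\rangle=|z-u|/|z-w|$. Given $m\in\T(S)$, straighten $\la$ and lift $\la_i$ to an oriented geodesic $G$. Let $z_L$ and $z_R$ be the third vertices of the triangles to its left and right. The \emph{shear parameter} of $\la_i$ is
\begin{equation}\label{defshear}
x_i=\langle z_R,G\rangle/\langle z_L,G\rangle.
\end{equation}
We write $x^{\va}=\prod_ix_i^{a_i}$, and take all roots of positive numbers to be positive. Since the punctures are cusps, $x^{[\alpha]_\la}=1$ when $\alpha$ is a loop around a puncture \cite{Liu}.

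\subsection{Convergence in the augmented Teichm\"uller space}\label{augmented}

We use the convergence $m_t\to m_\g$ in its standard form in terms of holonomy \cite{Ab}. First, the total length $\ell_{m_t}(\g)$ of the geodesic representative of $\g$ tends to $0$. Second, for each component $\Sigma$ of $S_\g$, the holonomies $h_t$ of $m_t$ can be conjugated so that their restrictions to $\pi_1(\Sigma)$ converge to a holonomy $h_0$ of $(\Sigma,m_\g)$.

\section{Pinching a multicurve: the classical side}

\subsection{The induced triangulation}

Put $\g$ in normal position, and call the components of $\la\smallsetminus\g$ \emph{segments}. Each triangle of $\la$ is cut by $\g$ into ideal polygons of $S_\g$: one \emph{central triangle}, and a possibly empty stack of bigons at each corner. The bigons are glued along segments into chains. No chain closes up, because no component of $S_\g$ is an annulus. So each maximal chain joins two sides of central triangles, and we call it a \emph{band}. A segment adjacent to no bigon is a band by itself.

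Collapsing each band to an arc $\mu_i$, the common isotopy class of its segments, gives the ideal triangulation $\la_\g$ of $S_\g$. Let $\vf_i$ be the basis of $\Z^{\la_\g}$, let $\tau$ be its Weil--Petersson form, and let $y_i$ be the shear parameters of $m_\g$. Define a linear map
\[K\colon\Z^{\la_\g}\to\Z^\la,\qquad K\vf_i=\sum_jk_{ij}\ve_j,\]
where $k_{ij}$ is the number of segments of $\la_j$ in the band of $\mu_i$.

\begin{lem}\label{curves}
The map $K$ is the only linear map such that $K[\alpha]_{\la_\g}=[\alpha]_\la$ for every curve system $\alpha$ in $S_\g$.
\end{lem}

\begin{proof}
Make $\alpha$ normal for $\la_\g$ and let it run straight across the bands. It is then normal for $\la$, and each crossing of $\mu_i$ produces $k_{ij}$ crossings of $\la_j$. Uniqueness holds because the vectors $[\alpha]_{\la_\g}$ span $\Q^{\la_\g}$.
\end{proof}

\subsection{Comparison of the Weil--Petersson forms}

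\begin{prop}\label{form}
For all $\vb,\vb'\in\Z^{\la_\g}$, we have $\s(K\vb,K\vb')=\tau(\vb,\vb')$.
\end{prop}

\begin{proof}
Label each segment by the coordinate of its band, a linear form on $\Z^{\la_\g}$. If the labels along an oriented edge of $\la$ are $\eta_1,\ldots,\eta_d$, the coordinate of this edge pulls back under $K$ to $\eta_1+\cdots+\eta_d$. Attach to the oriented edge the form $\omega=\sum_{i<j}\eta_i\wedge\eta_j$, which changes sign when the orientation is reversed.

Number and orient the sides of a triangle clockwise, with indices modulo $3$, and let $\omega_i$ be the form attached to side $i$. Let $\beta_i$ be the label of the segment of side $i$ that bounds the central triangle. Let $\kappa_i$ be the sum of the labels of the bigons between sides $i$ and $i+1$. The coordinate of side $i$ pulls back to $\xi_i=\kappa_{i-1}+\beta_i+\kappa_i$, and expanding gives
\[\sum_i\xi_i\wedge\xi_{i+1}-\sum_i\beta_i\wedge\beta_{i+1}
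=\sum_i(\kappa_{i-1}\wedge\beta_i+\kappa_{i-1}\wedge\kappa_i+\beta_i\wedge\kappa_i).\]
The right hand side equals $\omega_1+\omega_2+\omega_3$. Indeed, the remaining terms of the $\omega_i$ pair two bigons of one stack, and they cancel because the two sides of a corner run through its stack in opposite orders. Now sum over all triangles. The left hand side becomes $K^*\s-\tau$. The right hand side vanishes, since every edge occurs once with each orientation.
\end{proof}

\subsection{Comparison of the shear parameters}

\begin{prop}\label{shear}
For every $\vb\in\Z^{\la_\g}$, we have $\lim_{t\to0}x(t)^{K\vb}=y^{\vb}$.
\end{prop}

\begin{proof}
It is enough to take $\vb=\vf_i$. Let $\Sigma$ be the component of $S_\g$ containing $\mu_i$, and let $\widetilde\Sigma$ be its lift to the universal cover of $S$ with stabilizer $\pi_1(\Sigma)$. Choose $h_t$ and $h_0$ as in \S\ref{augmented}.

We claim that, if a lift $E$ of an edge of $\la$ meets $\widetilde\Sigma$, then the $m_t$--geodesic realizing $E$ converges to the $m_\g$--geodesic realizing the lifted segment $E\cap\widetilde\Sigma$. An end of this segment goes to a lifted puncture of $\Sigma$, whose stabilizer is generated by some $c\in\pi_1(\Sigma)$. The $m_\g$--geodesic ends at the unique fixed point $z$ of the parabolic $h_0(c)$, and the fixed points of $h_t(c)$ tend to $z$. This settles the case of a puncture of $S$. Otherwise $E$ crosses the lift of $\g$ stabilized by $c$. So it ends in the arc $I_t$ of the circle that is bounded by the fixed points of $h_t(c)$ and faces away from $\widetilde\Sigma$. Pick $d\in\pi_1(\Sigma)$ with $h_0(d)z\neq z$. The arc $h_t(d)I_t$ lies behind another boundary line of $\widetilde\Sigma$, so it is disjoint from $I_t$, and its endpoints tend to $h_0(d)z$. Hence $I_t$ shrinks to $z$, which proves the claim.

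Lift the band of $\mu_i$ to $\widetilde\Sigma$. Let $G_1,\ldots,G_n$ be the $m_t$--geodesics realizing the edges that contain its consecutive segments, oriented in parallel and listed from left to right. Say that $G_j$ goes from $u_j$ to $w_j$. Let $z_L$ and $z_R$ be the third vertices of the triangles to the left of $G_1$ and to the right of $G_n$. We multiply the ratios \eqref{defshear} for $G_1,\ldots,G_n$. If $u_j=u_{j+1}$, the triangle between $G_j$ and $G_{j+1}$ contributes
\[\frac{\langle w_{j+1},G_j\rangle}{\langle w_j,G_{j+1}\rangle}=\frac{|u_{j+1}-w_{j+1}|}{|u_j-w_j|},\]
since the factor $|w_j-w_{j+1}|$ cancels. If $w_j=w_{j+1}$, it contributes in the same way the inverse of the right hand side. Therefore
\[x(t)^{K\vf_i}=\frac{\langle z_R,G_n\rangle}{\langle z_L,G_1\rangle}\ \prod_{j=1}^{n-1}\left(\frac{|u_{j+1}-w_{j+1}|}{|u_j-w_j|}\right)^{\pm1}.\]
By the claim, all the $G_j$ converge to one geodesic lift $G$ of $\mu_i$, so the product over $j$ tends to $1$. The two outer triangles have their central triangles in $\widetilde\Sigma$, so by the claim they converge to the two triangles adjacent to $G$. Thus the first factor tends to $y_i$.
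\end{proof}

\section{Pinching a multicurve: the quantum side}

\subsection{Chekhov--Fock algebras and their representations}

The algebra $\T^q_\la(S)$ has a basis of Weyl ordered monomials $X_{\va}$, $\va\in\Z^\la$, with product
\[X_{\va}X_{\vb}=q^{\s(\va,\vb)}X_{\va+\vb}.\]
Its generators are the $X_i=X_{\ve_i}$ and their inverses. We write $Y_{\vb}$ and $Y_i$ for the corresponding elements of $\T^q_{\la_\g}(S_\g)$.

\begin{proof}[Proof of Proposition~\ref{theta}]
Set $\Theta^q_{\g,\la}(Y_{\vb})=X_{K\vb}$. This is multiplicative by Proposition~\ref{form}.
\end{proof}

Let $\alpha_j$ be a loop around $v_j$, and put $P_j=X_{[\alpha_j]_\la}$. Note that $\sum_j[\alpha_j]_\la=2\vh$. All representations below are finite dimensional. We quote the following from \cite[Proposition 15, Theorems 20 and 21]{BL}.

\begin{thm}[Bonahon--Liu]\label{classification}
\leavevmode
\begin{enumerate}
\item The center of $\T^q_\la(S)$ is generated by the $X_i^N$, the $P_j$, $X_{\vh}$ and their inverses.
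\item Its irreducible representations all have dimension $N^{3g-3+s}$.
\item For $m\in\T(S)$ with shear parameters $x_i$ and for any weights $\vp$, there is exactly one irreducible representation $\rho$, up to isomorphism, with $\rho(X_i^N)=x_i\Id$ and $\rho(P_j)=q^{p_j}\Id$.
\end{enumerate}
\end{thm}

The representation in (3) is said to be \emph{classified by $m$ and $\vp$}. For $S_\g$, the algebra and its irreducible representations are tensor products over the components. We have $3g-3+s=-\frac32\chi(S)-\frac s2$, and removing $\g$ preserves $\chi$ and adds $2k$ punctures. So the irreducible representations of $\T^q_{\la_\g}(S_\g)$ have dimension $N^{3g-3+s-k}$.

\begin{lem}\label{central}
Let $\va=\sum_ln_l[\g_l]_\la$ with $0\leq n_l<N$. If $X_{\va}$ is central, then every $n_l$ is zero.
\end{lem}

\begin{proof}
By Theorem~\ref{classification}(1), $\va$ is congruent modulo $N$ to an integer combination of $\vh$ and the $[\alpha_j]_\la$. Since $2$ is invertible modulo $N$, we can omit $\vh$. Thus $\va+\sum_jn'_j[\alpha_j]_\la=N\vd$ for some integers $n'_j\geq0$ and some $\vd\in\Z^\la$. The left hand side is the vector of the curve system $\alpha$ made of $n_l$ copies of each $\g_l$ and $n'_j$ copies of each $\alpha_j$. As $N\vd$ is admissible and $N$ is odd, $\vd$ is admissible. By \S\ref{normal}, $\alpha$ is isotopic to $N$ parallel copies of a curve system. Counting the components isotopic to $\g_l$ shows that $N$ divides $n_l$.
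\end{proof}

\subsection{The limit representation}

For a family $\rho_{t,\la}$ classified by $m_t$ and $\vp$, put
\[U_t(\va)=x(t)^{-\va/N}\rho_{t,\la}(X_{\va}).\]
These operators multiply like the $X_{\va}$ and satisfy $U_t(\va)^N=\Id$. So the family is normalized if and only if every $U_t(\va)$ has a limit $U(\va)$, and the limits then satisfy the same relations.

\begin{proof}[Proof of Theorem~\ref{limit}]
By Proposition~\ref{shear},
\[\rho_{t,\la}\circ\Theta^q_{\g,\la}(Y_{\vb})=x(t)^{K\vb/N}U_t(K\vb)\longrightarrow y^{\vb/N}U(K\vb).\]
So the limit representation $R_\la$ exists, and $R_\la(Y_i^N)=y_i\Id$. If $\alpha$ is a loop around a puncture of $S_\g$, then $y^{[\alpha]_{\la_\g}}=1$, and by Lemma~\ref{curves} the central element $Y_{[\alpha]_{\la_\g}}$ acts by $U([\alpha]_\la)$. For the puncture $v_j$ this is $q^{p_j}\Id$. For both punctures created by $\g_l$ it is $C_l=U([\g_l]_\la)$.

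The $C_l$ therefore commute with each other and with the image of $R_\la$, and they define an action of $(\Z/N)^k$ on $V$. By Lemma~\ref{central}, a non-trivial element of this group acts by a multiple of some $U(\va)$ with $X_{\va}$ not central. For some $j$, conjugation by $U(\ve_j)$ multiplies this operator by $q^{2\s(\ve_j,\va)}\neq1$, so its trace is zero. It follows that $V$ is a multiple of the regular representation of $(\Z/N)^k$. In other words, each of the $N^k$ subspaces
\[V_{\vi}=\{v\in V:\ C_lv=q^{i_l}v\text{ for all }l\}\]
has dimension $N^{-k}\dim V=N^{3g-3+s-k}$. Each is invariant under $R_\la$, and is irreducible because of its dimension. The values found above show that it is classified by $m_\g$ and $(\vp,\vi)$.
\end{proof}

\section{Changing the triangulation}

\subsection{Coordinate changes}\label{changes}

Suppose that $\la'$ is obtained from $\la$ by exchanging the diagonal $\la_0$ of a square $Q$. Number the sides of $Q$ so that its two triangles in $\la$ have sides $(0,2,3)$ and $(0,4,1)$ in clockwise order. Distinct sides may be the same edge. In the upper half-plane, $Q$ lifts to a square with diagonal $(0,\infty)$ and with sides $1,2,3,4$ equal to
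\[(-1,\infty),\qquad(\infty,x_0),\qquad(x_0,0),\qquad(0,-1).\]
Interchanging $\la$ and $\la'$ interchanges the odd and the even sides.

We identify $\Z^{\la'}$ with $\Z^\la$ by matching the two diagonals, and write $a_0,\ldots,a_4$ for the coordinates of $\va$ on the diagonal and the sides. Let $M$ be the linear involution that replaces $a_0$ by $a_2+a_4-a_0$ and fixes the other coordinates. Put
\[r(\va)=\s(\va,\ve_0)=a_1+a_3-a_2-a_4,\]
so that $r\circ M=r$. Finally, define rational functions $F_n$, $n\in\Z$, by $F_0=1$ and $F_n(z)=(1+q^{2n-1}z)F_{n-1}(z)$. The classical coordinate change, and the quantum one between the fraction division algebras, are
\begin{equation}\label{flip}
(x')^{\va}=(1+x_0)^{r(\va)}x^{M\va},\qquad
\Phi^q_{\la\la'}(X'_{\va})=F_{r(\va)}(X_0)\,X_{M\va}.
\end{equation}
For $\va=\ve_i$, these are the formulas of \cite[\S\S2--3]{Liu}, for all gluings of the sides at once. The first identity extends to all $\va$ by multiplicativity. For the second, call its right hand side $\varphi(\va)$. Since $F_{n+n'}(z)=F_n(z)F_{n'}(q^{2n}z)$, we have $\varphi(\va)\varphi(\vb)=q^{\s(M\va,M\vb)}\varphi(\va+\vb)$. Comparing the commutators of generators gives $q^{2\s(M\va,M\vb)}=q^{2\s'(\va,\vb)}$, where $\s'$ is the form of $\la'$. The factors $2$ can be dropped because $N$ is odd. So both sides obey the same product rule, and they agree for all $\va$.

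A general $\Phi^q_{\la\la'}$ is a composition of these maps, and $\Phi^q_{\la\la''}=\Phi^q_{\la\la'}\circ\Phi^q_{\la'\la''}$. A \emph{representation of $\T^q(S)$} is a family of representations $\rho_\la$ on one space with $\rho_{\la'}=\rho_\la\circ\Phi^q_{\la\la'}$ for all $\la,\la'$. Here it is required that each $\Phi^q_{\la\la'}(X')$, $X'\in\T^q_{\la'}(S)$, can be written as a left and as a right fraction whose denominator is invertible under $\rho_\la$, and $\rho_\la$ is applied to any such fraction. The next fact, from \cite{BL}, is what allows one to speak of the representation of $\T^q(S)$ classified by $m$ and $\vp$. It passes to $S_\g$ by tensor products.

\begin{thm}[Bonahon--Liu]\label{extension}
An irreducible representation $\rho_\la$ classified by $m\in\T(S)$ and $\vp$ belongs to a unique representation $\{\rho_{\la'}\}_{\la'}$ of $\T^q(S)$. Every $\rho_{\la'}$ is irreducible and classified by $m$ and $\vp$.
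\end{thm}

The zeros and poles $z$ of $F_n$ satisfy $z^N=-1$. Hence the operator $F_n(Z)$ is defined, invertible and continuous in $Z$ as long as $Z^N=x\,\Id$ with $x\geq0$.

\subsection{Diagonal exchanges and pinching}

A curve system $\alpha$ that is normal for $\la$ meets $Q$ in disjoint arcs joining distinct sides. If we draw these arcs and the two diagonals as chords of a convex square, $\alpha$ is normal for $\la'$ as well. Call an arc \emph{odd} if it joins sides $1$ and $3$, and \emph{even} if it joins sides $2$ and $4$. Odd and even arcs cannot occur together, and all other arcs cut off a corner.

Write $\va=[\alpha]_\la$ and $\va'=[\alpha]_{\la'}$. A corner arc, an odd arc and an even arc contribute $(1,1,1)$, $(2,2,0)$ and $(2,0,2)$ respectively to the triple $(a_0+a'_0,\,a_1+a_3,\,a_2+a_4)$. So $r(\va)>0$ exactly when there is an odd arc, and $r(\va)<0$ exactly when there is an even arc. We also obtain the tropical Ptolemy relation in the form
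\begin{equation}\label{ptolemy}
M[\alpha]_{\la'}=[\alpha]_\la-\max\{r([\alpha]_\la),0\}\,\ve_0.
\end{equation}

After interchanging $\la$ and $\la'$ if necessary, $\g$ has no odd arc. Let $K'$ be the map $K$ for $\la'$.

\begin{lem}\label{key}
Suppose that $\g$ has no odd arc in $Q$.
\begin{enumerate}
\item If $\g$ has an even arc, then $\la'_\g=\la_\g$, $MK'=K$ and $x_0(t)\to0$.
\item Otherwise, $\la'_\g$ is obtained from $\la_\g$ by exchanging a diagonal $\mu_0$ with $K\vf_0=\ve_0$. If $M_\g$ and $r_\g$ are the maps $M$ and $r$ of this exchange, then $MK'=KM_\g$, $r\circ K'=r_\g$ and $x_0(t)\to y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $Q\smallsetminus\g$ are ideal polygons of $S_\g$, whose sides are segments common to $\la$ and $\la'$. A segment of either diagonal joins two distinct vertices of one of these polygons. If the polygon is a bigon or a triangle, the segment is therefore parallel to a side.

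(1) The polygons are bigons and two triangles, so $\la'_\g=\la_\g$. Draw a curve system $\alpha$ of $S_\g$ as in the proof of Lemma~\ref{curves}. It is disjoint from an even arc, so it has no odd arc, and \eqref{ptolemy} gives $M[\alpha]_{\la'}=[\alpha]_\la$. Hence $MK'=K$ by Lemma~\ref{curves}.

The geodesic representative of $\g$ is normal for the geodesic representative of $\la$, and it has an even arc because $r([\g]_\la)<0$. The distance $\delta$ between the lifted sides $(\infty,x_0)$ and $(0,-1)$ is thus at most $\ell_{m_t}(\g)$. Since $\cosh\delta=1+2x_0$, we get $x_0(t)\to0$.

(2) The polygons are bigons and one quadrilateral, whose diagonals are a segment $\mu_0$ of $\la_0$ and a segment of $\la'_0$. This is the required exchange. The segment $\mu_0$ separates two central triangles, so it is a band by itself and $K\vf_0=\ve_0$. Proposition~\ref{shear} gives $x_0(t)\to y_0$, and Proposition~\ref{form} gives $r\circ K=r_\g$. For a curve system $\alpha$ of $S_\g$, it follows that $K$ takes the right hand side of \eqref{ptolemy} for $S_\g$ to the right hand side of \eqref{ptolemy} for $S$. Hence
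\[KM_\g[\alpha]_{\la'_\g}=M[\alpha]_{\la'}=MK'[\alpha]_{\la'_\g}.\]
The vectors $[\alpha]_{\la'_\g}$ span, so $KM_\g=MK'$. Composing with $r$ gives $r_\g=r\circ K'$.
\end{proof}

\subsection{Proof of the main theorem}

Whenever $\rho_{t,\la}$ is normalized, Theorems~\ref{limit} and~\ref{extension} show that the limit $R_\la=\bigoplus_{\vi}\rho^{\vi}_{\g,\la}$ extends, summand by summand, to a representation of $\T^q(S_\g)$. Such a representation is determined by any one of its members.

\begin{prop}\label{step}
Let $\rho_t$ be irreducible representations of $\T^q(S)$ on $V$ classified by $m_t$ and $\vp$, and let $\la$, $\la'$ differ by a diagonal exchange. If one of the families $\rho_{t,\la}$, $\rho_{t,\la'}$ is normalized, then so is the other, and $R_\la$ and $R_{\la'}$ extend to the same representation of $\T^q(S_\g)$.
\end{prop}

\begin{proof}
The statement is symmetric in $\la$ and $\la'$, so we may assume that Lemma~\ref{key} applies. Put $Z_t=\rho_{t,\la}(X_0)=x_0(t)^{1/N}U_t(\ve_0)$, and let $U'_t$ be the operators $U_t$ for $\la'$. By \eqref{flip},
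\[U'_t(\va)=(1+x_0(t))^{-r(\va)/N}F_{r(\va)}(Z_t)\;U_t(M\va).\]
In particular $U'_t(\ve_0)=U_t(-\ve_0)$, so $U_t(\ve_0)$ converges whichever family is normalized. By Lemma~\ref{key}, $x_0(t)$ has a finite limit $x\geq0$. Hence $Z_t$ converges to an operator $Z$ with $Z^N=x\,\Id$, and the factor in front of $U_t(M\va)$ has an invertible limit. Both families are therefore normalized.

By \eqref{flip} again,
\[R_{\la'}(Y'_{\vb})=\lim_{t\to0}\rho_{t,\la'}(X'_{K'\vb})
=F_{r(K'\vb)}(Z)\,\lim_{t\to0}\rho_{t,\la}(X_{MK'\vb}).\]
In case (1) of Lemma~\ref{key} we have $Z=0$, and the right hand side is $R_\la(Y_{\vb})$. In case (2) we have $Z=R_\la(Y_0)$, and it is $F_{r_\g(\vb)}(R_\la(Y_0))\,R_\la(Y_{M_\g\vb})$. Now $\Phi^q_{\la_\g\la'_\g}$ is the identity in the first case, and is given by \eqref{flip} for $S_\g$ in the second. So $R_{\la'}=R_\la\circ\Phi^q_{\la_\g\la'_\g}$ in both cases.
\end{proof}

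\begin{proof}[Proof of Theorem~\ref{main}]
Any two triangulations of $S$ are connected by diagonal exchanges. By Proposition~\ref{step}, the family $\rho_{t,\la}$ is normalized for every $\la$, and all the $R_\la$ are members of one representation $R$ of $\T^q(S_\g)$.

Fix $\la$, with its splitting $V=\bigoplus V_{\vi}$. By Theorem~\ref{extension}, $R$ is the direct sum of irreducible representations $\rho^{\vi}_\g$ of $\T^q(S_\g)$ on the $V_{\vi}$, and every member of $\rho^{\vi}_\g$ is classified by $m_\g$ and $(\vp,\vi)$. For any other $\la'$, the representation $R_{\la'}$ thus acts on $V_{\vi}$ with weights $(\vp,\vi)$. Since the splitting of Theorem~\ref{limit} is defined by the weights, it is the same for $\la'$ as for $\la$. Therefore $\rho^{\vi}_{\g,\la'}$ is the member of $\rho^{\vi}_\g$ indexed by $\la'_\g$, which is $\rho^{\vi}_{\g,\la}\circ\Phi^q_{\la_\g\la'_\g}$.
\end{proof}

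\end{document}
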